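\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{ex}[theorem]{Example}
\newtheorem{rmk}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\SO}{\operatorname{SO}}
\newcommand{\codim}{\operatorname{codim}}
\def\af{\mathfrak{a}}\def\gf{\mathfrak{g}}\def\hf{\mathfrak{h}}
\def\kf{\mathfrak{k}}\def\lf{\mathfrak{l}}\def\mf{\mathfrak{m}}
\def\nf{\mathfrak{n}}\def\pf{\mathfrak{p}}\def\qf{\mathfrak{q}}
\def\sfr{\mathfrak{s}}\def\uf{\mathfrak{u}}
\def\Nc{\mathcal{N}}\def\Yc{\mathcal{Y}}\def\Xc{\mathcal{X}}\def\Oc{\mathcal{O}}

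\title[Polar decomposition in arbitrary complexity]
{Polar decomposition of algebraic homogeneous spaces of arbitrary complexity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{22F30, 14M17, 14M27, 22E15}
\keywords{polar decomposition, complexity, spherical space}

\begin{document}

\begin{abstract}
Let $H$ be any algebraic subgroup of a real reductive group $G$, and let $r$ and $c$ be the real rank and the complexity of $Z=G/H$. We prove that $G=KA_ZFH$, where $K$ is a maximal compact subgroup, $A_Z$ is a split torus of dimension $r$, and $F\subset K$ is a compact semialgebraic set of dimension $c$. These dimensions are optimal. For real spherical spaces, the case $c=0$, we also obtain polar coordinates with uniqueness and an integration formula.
\end{abstract}

\maketitle

\section{Introduction}

This paper is about the shape at infinity of a homogeneous space $Z=G/H$, where $G$ is an algebraic real reductive group and $H$ is an algebraic subgroup. We fix an Iwasawa decomposition $G=KAN$ and let $P=MAN$ be the corresponding minimal parabolic subgroup.

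There are two classical models. For trivial $H$ one has Cartan's decomposition $G=KAK$, and for symmetric $H$ one has the decomposition $G=KA_qH$ of \cite{FJ}, \cite{Ro}. Knop, Kr\"otz, Sayag and Schlichtkrull \cite{KKSS} extended the second model to \emph{real spherical} spaces, those on which $P$ has an open orbit. They proved, for a suitable choice of $A$, that
\begin{equation}\label{old}
G=\Omega AFH,\qquad \Omega \text{ compact},\quad F\text{ finite},
\end{equation}
and that $A$ can be cut down to the compression cone $A_Z^-$. Knop and Kr\"otz \cite{KK} carried this over to local fields of characteristic zero. For \emph{reductive} real spherical $H$, Tanaka \cite{Ta} proved Kobayashi's conjecture that $G=K\exp(\af')H$ for some $K$ and some abelian $\af'\subset\kf^\perp$. Earlier cases are in \cite{KSS}, \cite{DKS}.

Our aim is to remove the hypothesis of sphericity, and at the same time to have $\Omega=K$. Two invariants of $Z$ enter. The \emph{complexity} $c=c(Z)$ is the minimal codimension of a $P$-orbit in $Z$ (cf.\ \cite{Vi}). Thus $c=0$ means real spherical. Next, for generic $z\in Z$ the stabilizer of $z$ in $\pf$ projects onto a subspace $\af_0\subset\af$ which does not depend on $z$. Let $\af_Z$ be its orthogonal complement in $\af$ and $A_Z=\exp\af_Z$. The \emph{real rank} of $Z$ is $r=\dim\af_Z$.

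\begin{theorem}[Polar decomposition]\label{main}
Let $H$ be an arbitrary algebraic subgroup of $G$. For every choice of $K$ and $P$ as above there is a compact semialgebraic set $F\subset K$ of dimension $c(Z)$ such that
$$G=KA_ZFH.$$
\end{theorem}

For $c=0$ the set $F$ is finite, and we obtain (\ref{old}) with $\Omega=K$. For trivial $H$ we obtain Cartan's decomposition. The dimensions cannot be lowered, even if $K$ is replaced by a larger compact set and $F$ is allowed to be unbounded.

\begin{theorem}\label{optimal}
Let $\Omega\subset G$ be compact.
\begin{enumerate}
\item If $G=\Omega AFH$ with $F\subset G$ semialgebraic, then $\dim F\ge c$.
\item If $Z=\Omega\cdot T$ with $T\subset Z$ semialgebraic, then $\dim T\geq r+c$.
\end{enumerate}
\end{theorem}

In the real spherical case we also sharpen the fine polar decomposition \cite[Thm.~5.13]{KKSS} to a system of coordinates. Let $\af_Z^-$ be the compression cone and $Q=LU\supset P$, with $L\supset MA$, the $Z$-adapted parabolic subgroup.

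\begin{theorem}[Polar coordinates]\label{coord}
Let $Z$ be real spherical with open $P$-orbits $\Oc_1,\dots,\Oc_\ell$. There are points $s_j\in\Oc_j$ and closed sets $D_j\subset \af_Z^-$, each containing a translate of $\af_Z^-$, such that:
\begin{enumerate}
\item $Z=\bigcup_j K\exp(D_j)\cdot s_j$. In particular, $Z=\bigcup_jKA_Z^-\cdot s_j$.
\item If $K_j$ is the stabilizer of $s_j$ in $K\cap L$, then
$$\coprod_j K/K_j\times\operatorname{int}D_j\to Z,\qquad (kK_j,X)\mapsto k\exp(X)\cdot s_j,$$
is a diffeomorphism onto an open set whose complement has measure zero.
\end{enumerate}
\end{theorem}

The Jacobian is given in Corollary \ref{integral}. Uniqueness does not extend to the boundary of the $D_j$ in general (Example \ref{hopf}), and no uniqueness is claimed in Theorem \ref{main}.

The main difficulty in Theorem \ref{main} is to make $F$ compact. Our tool is Proposition \ref{join}: any two $K$-orbits in $Z$ are joined by an $A_Z$-orbit along which a fixed covector $\lambda\in\af_Z$ is conormal to the $K$-orbits. These $A_Z$-orbits are real analogues of Knop's twisted flats \cite{Kn}. We find them as saddle points of the $\lambda$-component of the Iwasawa projection on $K\times gH$. Critical points of the Iwasawa projection were studied on $K$ in \cite{DKV} and on maximal flats in \cite{Mi}. The minimax argument follows the pattern of the saddle point theorem \cite{Ra}, and the use of semialgebraic curves at infinity follows \cite{KOS}. The decisive point is that such a curve has rational growth exponents, while $\lambda$ can be chosen irrational.

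Section \ref{S2} recalls the local structure theorem, and Section \ref{S3} applies it to $K$-orbits. Theorems \ref{main} and \ref{optimal} are proved in Section \ref{S4}, and Theorem \ref{coord} in Section \ref{S5}.

\section{Algebraic homogeneous spaces}\label{S2}

\subsection{Notation}
As in \cite{KKSS}, $G$ is an open subgroup of the real points of a connected complex reductive group $G_\C$, and $H=G\cap H_\C$ for an algebraic subgroup $H_\C$. The base point of $Z$ is $z_0$, and $\gf_z$ is the isotropy algebra of $z\in Z$. Every non-empty open subset of $Z$ is Zariski dense, so non-empty Zariski open subsets are dense.

We realize $G$ in $\SL(n,\R)$ so that the Cartan involution is $\theta(g)={}^tg^{-1}$, and write $\gf=\kf\oplus\sfr$ with $\af\subset\sfr$. The form $B(X,Y)=\operatorname{tr}XY$ identifies $\gf$ with $\gf^*$ and $\af$ with $\af^*$, and $\perp$ refers to $B$. The Hilbert--Schmidt norm is $|\cdot|$, and $W$ is the Weyl group of $\af$. Finite dimensional rational $G$-modules are given inner products for which $K$ acts orthogonally and $\sfr$ symmetrically.

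We use the following facts on semialgebraic sets (see \cite{BCR}). Semialgebraic surjections have semialgebraic sections. Dimension does not increase under semialgebraic maps or closure, and it obeys the fibre dimension formula. A semialgebraic function $\phi(t)$ which is not eventually zero has a convergent Puiseux expansion at $t=+\infty$. In particular it is eventually smooth, and
\begin{equation}\label{puiseux}
\phi(t)\sim\gamma t^q,\qquad t\phi'(t)/\phi(t)\to q,\qquad \text{with }\gamma\ne0,\ q\in\Q.
\end{equation}

\subsection{Embeddings}\label{emb}
Call $Z$ \emph{linear} if it is an orbit in a rational $G$-module $V$. In general $Z$ is the orbit of a line $[v]\in\mathbb P(V)$, by Chevalley's theorem. Then $\tilde Z=\tilde G\cdot v$ is a linear homogeneous space of $\tilde G=G\times\R^\times$, and $\tilde Z\to Z$ is a principal $\R^\times$-bundle. Objects attached to $\tilde Z$ carry a tilde.

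The $\tilde P$-orbits are the preimages of the $P$-orbits, and the stabilizer of a point in $\tilde\pf$ projects isomorphically onto the stabilizer of its image in $\pf$. Hence, once $\tilde\af_0$ is known to be well defined (Lemma \ref{lst}), so is $\af_0$, and it is the projection of $\tilde \af_0$. This projection is injective, since elements of $\mf+\nf$ have no non-zero real eigenvalue on $V$. Thus
\begin{equation}\label{tilde}
\tilde c=c,\qquad \tilde r=r+1,\qquad \tilde\af_0\xrightarrow{\ \sim\ }\af_0 .
\end{equation}
\emph{From now on $Z\subset V$ is linear, except where we reduce a theorem of the introduction to this case.}

\subsection{The local structure theorem}\label{sslst}
The material here is known, see \cite{BLV}, \cite{Kn}, \cite{KKS}, \cite{KK}. We include a proof because we need irrational exponents.

Let $\R[Z]$ be the ring of restrictions of polynomials on $V$. An \emph{eigenfunction of weight} $\omega\in\af$ is a non-zero $h\in\R[Z]$ with $h(man\cdot z)=a^\omega h(z)$. Then $\alpha(\omega)\le0$ for all positive roots $\alpha$. If $E$ is a non-zero finite dimensional space of $N$-invariant functions of one $A$-weight, and $E$ is $M$-stable, then the sum of squares of a basis of $E$, orthonormal for an $M$-invariant inner product, is an eigenfunction. Consequently
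\begin{equation}\label{ideal}
\begin{gathered}
\text{every non-zero $P$-stable ideal of $\R[Z]$}\\
\text{contains a non-negative eigenfunction.}
\end{gathered}
\end{equation}

Let $\af_Z$ be the span of the weights of all eigenfunctions and $\af_0=\af\cap\af_Z^\perp$. Lemma \ref{lst}(3) shows that this agrees with the introduction. Choose non-negative eigenfunctions $f_1,\dots,f_r$ whose weights $\omega_1,\dots,\omega_r$ form a basis of $\af_Z$. For real numbers $\beta_i>0$ put
$$\lambda=\sum_i\beta_i\omega_i,\qquad f=\prod_if_i^{\beta_i},\qquad Z_f=\{z\in Z\mid f(z)>0\}.$$
We call $\lambda$ \emph{irrational} if the $\beta_i$ are linearly independent over $\Q$.

Since all $\omega_i$ are antidominant, $\lambda$ and $\af_Z$ have the same centralizer $L$ in $G$. It is the Levi factor of a parabolic subgroup $Q=LU\supset P$, and $\alpha(\lambda)<0$ for the roots $\alpha$ of $\uf$. Put $K_L=K\cap L$ and $\sfr_0=\lf\cap\sfr\cap\af_Z^\perp$, and let $L_0$ be the group generated by $\exp\sfr_0$. Its Lie algebra is the sum of $\af_0$ and the non-compact simple ideals of $\lf$. It is $\theta$-stable and normal in $L$, it contains $N\cap L$, and $L=MA_ZL_0$.

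By $\mathfrak{sl}_2$-theory, a vector of a rational $L$-module which is fixed by $N\cap L$ and has $\af$-weight in $\af_Z$ is fixed by $L_0$. So the $f_i$ are $L_0$-invariant, and they transform under $Q$ by characters. Define $\mu:Z_f\to\gf$ by
$$B(\mu(z),X)=\frac d{dt}\Big|_{t=0}\log f(\exp(tX)\cdot z).$$
This map is $Q$-equivariant, $\mu(z)\perp\gf_z$, and $\mu(z)\in\lambda+\qf^\perp=\lambda+\uf$. The \emph{slice} is the $L$-stable set $S=\mu^{-1}(\lambda)$.

\begin{lemma}\label{lst}
\begin{enumerate}
\item $S$ is a submanifold and $U\times S\to Z_f$ is a diffeomorphism.
\item $L_0$ fixes $S$ pointwise.
\item For $z\in Z_f$, the image of $\pf\cap\gf_z$ in $\af$ is $\af_0$.
\item For $s\in S$ one has $\codim_S(M\cdot s)=r+\codim_Z(P\cdot s)$.
\end{enumerate}
\end{lemma}

\begin{proof}
The map $u\mapsto\Ad(u)\lambda$ is an isomorphism of varieties $U\to\lambda+\uf$. This gives (1). It also shows that the projection $Z_f\to S$ has coordinates in $\R[Z][1/(f_1\cdots f_r)]$.

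For (2), let $E$ be the $L$-module of restrictions to $S$ of linear forms on $V$. Let $E'\neq0$ be an $A$-weight space of $E^{N\cap L}$, with $e(a\cdot s)=a^\chi e(s)$ for $e\in E'$. Form the sum of squares of an orthonormal basis of $E'$ as above, extend it $U$-invariantly to $Z_f$, and multiply by a high power of $f_1\cdots f_r$. The result is an eigenfunction, so $\chi\in\af_Z$. Hence $L_0$ fixes $E'$. The spaces $E'$ generate $E$, so $L_0$ acts trivially on $E$ and therefore on $S$.

The image in (3) contains $\af_0$ by (1) and (2), and it is annihilated by the $\omega_i$ because $f_i(z)\neq0$. In the same way $\pf\cdot s=\uf\cdot s\oplus\af_Z\cdot s\oplus\mf\cdot s$ with $\dim\af_Z\cdot s=r$, which gives (4).
\end{proof}

\subsection{Translates of eigenfunctions}
Let $\mathbf h$ be an eigenfunction, or a tuple of eigenfunctions of a common weight $\omega$. The span of the translates $\mathbf h\circ g$, $g\in G$, is generated from $\mathbf h$ by $\theta(\nf)$. It therefore has a basis $e_0=\mathbf h,e_1,\dots,e_d$ with
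\begin{equation}\label{basis}
e_p(a\cdot z)=a^{\omega+\nu_p}e_p(z)\qquad(a\in A),
\end{equation}
where $\nu_0=0$ and each $\nu_p$ with $p\geq1$ is a non-empty sum of positive roots.

\section{Conormal spaces of $K$-orbits}\label{S3}

The conormal space of $K\cdot z$ at $z$ is
$$\Nc_z=\sfr\cap\gf_z^\perp.$$
We begin by moving each point into the slice. Let
$$\Sigma=\{z\in Z\mid f(k\cdot z)\le f(z)\text{ for all }k\in K\}.$$

\begin{lemma}\label{max}
One has $Z=K\cdot\Sigma$ and $\Sigma\subset S$. The minimal codimension of a $K$-orbit in $Z$ is $r+c$.
\end{lemma}

\begin{proof}
Since $G=KP$, every $K$-orbit meets $Z_f$. So the continuous function $f$ has a positive maximum on it. At a maximum $z$ we have $\mu(z)\perp\kf$, hence $\mu(z)\in\sfr\cap(\lambda+\uf)=\{\lambda\}$.

For $s\in S$ we have $\kf_L\cdot s=\mf\cdot s$, and $\dim K/K_L=\dim\uf$. By Lemma \ref{lst}(4),
$$\codim_Z(K\cdot s)\ge\codim_S(M\cdot s)\geq r+c.$$
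On the other hand, by Sard's theorem the surjection $K\times S\to Z$ is submersive at $(1,s)$ for all $s$ in a non-empty open subset of $S$. There the first inequality is an equality. This subset contains a point whose $P$-orbit has codimension $c$.
\end{proof}

For complex groups this dimension count is known; to our recollection it is due to Akhiezer.

Since $\sfr=[\kf,\lambda]\oplus(\lf\cap\sfr)$, every $\xi\in\sfr$ near $\lambda$ can be written as
\begin{equation}\label{ift}
\xi=\Ad(k)\zeta,\qquad k\in K,\quad\zeta\in\lf\cap\sfr,
\end{equation}
where $(k,\zeta)$ depends smoothly on $\xi$ and equals $(1,\lambda)$ for $\xi=\lambda$.

\begin{lemma}\label{spectrum}
For every $z\in Z$ one has $\Nc_z\subset\Ad(K)\af_Z$.
\end{lemma}

\begin{proof}
By Lemma \ref{max} we may assume $z\in S$. Then $\lambda\in\Nc_z$. Let $\xi\in\Nc_z$ be near $\lambda$, and write it as in (\ref{ift}). The point $k^{-1}\cdot z$ lies in $Z_f$, so its isotropy algebra contains $\Ad(u)\sfr_0$ for some $u\in U$. Thus $\zeta\perp\Ad(u)\sfr_0$. As $\Ad(u)X\in X+\uf$ for $X\in\lf$, and $\zeta\perp\uf$, we get $\zeta\perp\sfr_0$. This means $\zeta\in\af_Z$.

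So $\Ad(K)\af_Z$ contains an open subset of the vector space $\Nc_z$. But $\Ad(K)\af_Z$ is the zero set of a polynomial. Indeed, $W\af_Z$ is the zero set of a $W$-invariant polynomial on $\af$, and this extends to a $K$-invariant polynomial on $\sfr$ by Chevalley's restriction theorem.
\end{proof}

We now consider the closed $L$-stable set
$$\Yc=\{z\in Z\mid\lambda\in\Nc_z\}.$$
It contains $S$, but it need not lie in $Z_f$.

\begin{lemma}\label{fixed}
If $\lambda$ is irrational, then $L_0$ fixes $\Yc$ pointwise.
\end{lemma}

\begin{proof}
The subspaces $w\af_Z$, $w\in W$, are spanned by algebraic characters of $A$, and $\lambda$ lies in no proper rational subspace of $\af_Z$. Hence $W\af_Z$ coincides with $\af_Z$ near $\lambda$.

Let $y\in\Yc$ and $\xi\in\Nc_y$. For small $t$ write $\lambda+t\xi=\Ad(k_t)\zeta_t$ as in (\ref{ift}). Then $\zeta_t$ is $K_L$-conjugate to an element $\zeta_t'\in\af$, and $|\zeta'_t-\lambda|=|\zeta_t-\lambda|$. By Lemma \ref{spectrum} we have $\zeta_t'\in W\af_Z$, hence $\zeta_t'\in\af_Z$. As $K_L$ centralizes $\af_Z$, it follows that $\zeta_t\in\af_Z$. Differentiation gives $\xi\in\af_Z+[\kf,\lambda]$. Therefore $\Nc_y\perp\sfr_0$.

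The functional $X\mapsto\langle X\cdot y,y\rangle$ vanishes on $\kf+\gf_y$, so it is an element of $\Nc_y$. We conclude that $\langle X\cdot y,y\rangle=0$ for all $X\in\sfr_0$ and $y\in\Yc$. Replace $y$ by $\exp(tX)\cdot y\in\Yc$ and differentiate at $t=0$. This yields $2\|X\cdot y\|^2=0$.
\end{proof}

\section{Polar decomposition}\label{S4}

\subsection{Joining two $K$-orbits}

\begin{prop}\label{join}
If $\lambda$ is irrational, then
$$Z=KA_Z\cdot(\Yc\cap K\cdot z_0).$$
\end{prop}

\begin{proof}
Fix $z=g\cdot z_0$ and let $\Xc=K\times gH$. Give $K$ the metric $|dk|$, give $gH$ the metric $|dx|/|x|$, and take the product metric on $\Xc$. It is complete, since $\log|x|$ is proper and Lipschitz on $gH$.

For $(k,x)\in\Xc$ write the Iwasawa decomposition of $kx$ as
$$kx=unak',\qquad u\in U,\ n\in N\cap L,\ a\in A,\ k'\in K.$$
The four factors are smooth semialgebraic functions on $\Xc$. Put
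$$\Psi(k,x)=B(\lambda,\log a),\qquad y=k'\cdot z_0,\qquad y'=k\cdot z=una\cdot y.$$

\emph{Step 1: the differential.} Let $\Phi(unak')=B(\lambda,\log a)$, a function on $G$. Because $\lambda\perp\nf+\kf$ and $na$ centralizes $\lambda$, we have for $X\in\gf$
\begin{align*}
\tfrac d{dt}\big|_{t=0}\Phi(una\exp(tX)k')&=B(\lambda,X),\\
\tfrac d{dt}\big|_{t=0}\Phi(\exp(tX)unak')&=B(\Ad(u)\lambda,X).
\end{align*}
Consider the following curves in $\Xc$:
\begin{align*}
&(\exp(tX)k,\ x) &&(X\in\kf),\\
&(k,\ k^{-1}\exp(tX)kx) &&(X\in\gf_{y'}),\\
&(k,\ xk'^{-1}\exp(tX)k') &&(X\in\gf_y).
\end{align*}
Each has speed at most $|X|$ at $t=0$. With $\delta=|d\Psi(k,x)|$ we obtain
\begin{equation}\label{est}
\begin{aligned}
|B(\Ad(u)\lambda,X)|&\le\delta|X|&&\text{for }X\in\kf\text{ and for }X\in\gf_{y'},\\
|B(\lambda,X)|&\le\delta|X|&&\text{for }X\in\gf_y.
\end{aligned}
\end{equation}

\emph{Step 2: $\inf_\Xc|d\Psi|=0$.} Choose $k_*\in K$ with $f(k_*\cdot z)>0$. Since $f(k\cdot z)=e^{\Psi(k,x)}f(y)$ and $f$ is bounded on $K\cdot z_0$, the function $\Psi(k_*,\cdot)$ is bounded below on $gH$.

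Suppose that $|d\Psi|\ge\epsilon>0$ on $\Xc$. Then the vector field $-\nabla\Psi/|\nabla\Psi|^2$ is bounded. So it has a global flow $\varphi_t$, and $\Psi\circ\varphi_t=\Psi-t$. The map
$$K\to K,\qquad k\mapsto\operatorname{pr}_K\varphi_t(k,g),$$
is homotopic to the identity of the closed manifold $K$. By the mod $2$ degree it is surjective, and so it takes the value $k_*$. Hence
$$\inf_{x\in gH}\Psi(k_*,x)\le\max_{k\in K}\Psi(k,g)-t$$
for all $t>0$. This is a contradiction.

\emph{Step 3: a curve of almost critical points.} We have $\Psi=\sum_i\beta_i\log a^{\omega_i}$, and the functions $a^{\omega_i}$ are semialgebraic. So $|d\Psi|$ is semialgebraic, although $\Psi$ need not be. By Step 2 there is a semialgebraic map $t\mapsto(k(t),x(t))\in\Xc$, $t\geq1$, along which $|d\Psi|\le1/t$. Applying (\ref{puiseux}) to the matrix entries shows that this curve has speed $O(1/t)$. Therefore
$$t\,\frac d{dt}\Psi(k(t),x(t))\to0\qquad(t\to\infty).$$
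By (\ref{puiseux}) again, $a(t)^{\omega_i}\sim\gamma_it^{q_i}$ with $\gamma_i>0$ and $q_i\in\Q$, and the same expression tends to $\sum_i\beta_iq_i$. Since $\lambda$ is irrational, all $q_i$ vanish. Write $a(t)=a_0(t)b(t)$ with $a_0(t)\in\exp\af_0$ and $b(t)\in A_Z$. We have shown that $b(t)$ converges to some $b\in A_Z$.

\emph{Step 4: the limit.} The bounded semialgebraic curves $k(t)$ and $k'(t)$ converge. So $y(t)\to y_\infty\in K\cdot z_0$ and $y'(t)\to y_\infty'\in K\cdot z$, and their isotropy algebras converge as well. The element $\Ad(u(t))\lambda-\lambda$ lies in $\uf$, and by (\ref{est}) its pairing with $\kf$ tends to $0$. As $\uf\cap\kf^\perp=0$, it tends to $0$, that is, $u(t)\to1$. Now (\ref{est}) gives $y_\infty,y_\infty'\in\Yc$. By Lemma \ref{fixed} both points are fixed by $L_0$.

Let $\pi$ be the orthogonal projection of $V$ onto $V^{L_0}$. It commutes with $L$, since $L$ is $\theta$-stable and normalizes $L_0$. As $n(t)a_0(t)\in L_0$, we have
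$$\pi\big(u(t)^{-1}\cdot y'(t)\big)=b(t)\cdot\pi(y(t)).$$
In the limit this reads $y_\infty'=b\cdot y_\infty$. Thus $z\in KA_Z\cdot y_\infty$.
\end{proof}

\subsection{Proof of Theorem \ref{main}}
Let $Z$ be linear, and put $K_H=K\cap H$. By Lemma \ref{max}, the $K$-orbits of codimension $r+c$ fill a dense subset of $Z$. By the slice theorem, $r+c$ is also the minimal codimension of a $K_H$-orbit in $\Nc_{z_0}$. So there is a semialgebraic set $\Xi\subset\Nc_{z_0}$ of dimension $r+c$ which meets every $K_H$-orbit in $\Nc_{z_0}$. One may take the image of a semialgebraic section of the quotient map given by invariant polynomials.

The set
$$\{(\eta,\xi)\in\af_Z\times\Xi\mid\xi\in\Ad(K)\eta\}$$
has finite fibres over $\Xi$, so its dimension is at most $r+c$. Its fibres over $\af_Z$ therefore have dimension at most $c$ outside a semialgebraic set of dimension less than $r$. Choose an irrational $\lambda$, with all $\beta_i>0$, outside that set. Then $\Xi_\lambda=\Xi\cap\Ad(K)\lambda$ has dimension at most $c$.

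Choose a semialgebraic map $\xi\mapsto k_\xi$ from $\Xi_\lambda$ to $K$ with $\Ad(k_\xi)\xi=\lambda$, and let $F$ be the closure of its image. This is a compact semialgebraic set with $\dim F\le c$ and $F\cdot z_0\subset\Yc$.

If $k\in K$ and $k\cdot z_0\in\Yc$, then $\Ad(k)^{-1}\lambda\in\Nc_{z_0}$ is $K_H$-conjugate to some $\xi\in\Xi_\lambda$. Hence $k\in K_Lk_\xi K_H$. Since $K_L$ commutes with $A_Z$, Proposition \ref{join} gives $Z=KA_ZF\cdot z_0$. Moreover, $\exp\af_0$ fixes $F\cdot z_0$ pointwise, by Lemma \ref{fixed}.

For general $Z$, apply this to $\tilde Z$, and let $F$ be the projection of $\tilde F\subset K\times\{\pm1\}$ to $K$. Then $Z=KAF\cdot z_0$. By (\ref{tilde}) we have $\dim F\le c$, and $\exp\af_0$ fixes $F\cdot z_0$ pointwise. So $A$ can be replaced by $A_Z$. Finally $\dim F=c$ by Theorem \ref{optimal}(1), which we prove next.\qed

\subsection{Proof of Theorem \ref{optimal}}
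By (\ref{tilde}) we may assume that $Z$ is linear. In (2) this replaces $T$ by its preimage in $\tilde Z$, whose dimension is $\dim T+1$.

By Rosenlicht's theorem the field of $P$-invariant rational functions on $Z$ has transcendence degree $c$. Take a transcendence basis. The common denominators of its elements form a non-zero $P$-stable ideal. By (\ref{ideal}) we can therefore write the basis as
$$\phi=(h_1/h_0,\dots,h_c/h_0),$$
with eigenfunctions $h_i$ of one weight $\omega$. Let $e_p=(e_{p,0},\dots,e_{p,c})$ be the basis (\ref{basis}) for $\mathbf h=(h_0,\dots,h_c)$. The maps
$$\phi_p=(e_{p,1}/e_{p,0},\dots,e_{p,c}/e_{p,0}):\ \{e_{p,0}\ne0\}\to\R^c$$
are semialgebraic and $A$-invariant. Let $\rho_i$ be the sum of squares of the basis (\ref{basis}) for $f_i$, and put $\rho=(\rho_1,\dots,\rho_r)$.

Choose $X$ in the open negative Weyl chamber of $\af$ such that the numbers $\omega_i(X)$ are linearly independent over $\Q$. Put $a_t=\exp(tX)$. Assume that $Z=\Omega\cdot T$, and let $z\in Z_f$ with $h_0(z)\neq0$. Write $a_t\cdot z=g_t\cdot y_t$ with $g_t\in\Omega$ and $y_t\in T$. Let $t\to\infty$ along a sequence for which $g_t$ converges, say to $g$.

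By (\ref{basis}), $a_t^{-\omega}e_p(a_t\cdot z)$ tends to $\mathbf h(z)$ for $p=0$ and to $0$ otherwise. Hence
$$a_t^{-\omega}e_p(y_t)\to\gamma_p\,\mathbf h(z),$$
where $\gamma_p$ is the coefficient of $e_0$ in $e_p\circ g^{-1}$. Since $g$ acts invertibly, some $\gamma_p$ is non-zero. The same reasoning applies to each $f_i$. So, for some $p$,
\begin{equation}\label{limits}
\phi_p(y_t)\to\phi(z),\qquad a_t^{-2\omega_i}\rho_i(y_t)\to\text{a positive limit}\quad(1\le i\le r).
\end{equation}

For (1) take $T=AF\cdot z_0$. If $\dim F<c$, then a non-zero polynomial vanishes on all the sets $\phi_p(T)=\phi_p(F\cdot z_0)$. By (\ref{limits}) it vanishes at $\phi(z)$ for all $z$ as above. This contradicts algebraic independence.

For (2) suppose $\dim T<r+c$. Then a non-zero polynomial $\sum_I x^I\,\Pi_I(\eta)$ on $\R^r\times\R^c$ vanishes on all the sets $(\rho,\phi_p)(T)$. Among the multi-indices with $\Pi_I\ne0$, exactly one maximizes $\sum_iI_i\omega_i(X)$. For this $I$, choose $z$ such that $\Pi_I(\phi(z))\neq0$. By (\ref{limits}), the $I$-th term dominates all others at $(\rho(y_t),\phi_p(y_t))$. So the polynomial does not vanish there for large $t$, a contradiction.\qed

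\begin{ex}
For $H=\{1\}$ we have $\af_Z=\af$, $c=\dim N$ and $\Nc_{z_0}=\sfr$. The set $F$ is the closure of a set of representatives for $M\backslash K$.

For $G=\SL(n,\R)$ and $H$ the diagonal subgroup, we have $r=n-1$ and $c=\frac12(n-1)(n-2)$. Here $\Nc_{z_0}$ consists of the symmetric matrices with zero diagonal. The elements of $F$ diagonalize such matrices with one fixed generic spectrum.
\end{ex}

\section{Compression cones and polar coordinates}\label{S5}

In this section all $\beta_i$ equal $1$. Then $f$ is an eigenfunction, and $\Sigma$ is closed, $K_L$-stable and semialgebraic.

\subsection{Uniqueness}
The result of this subsection holds in any complexity. It is modelled on the usual treatment of the cut locus in Riemannian geometry.

For $y\in S$ we have $T_yZ=\uf\cdot y\oplus T_yS$. Define $R_y\in\operatorname{End}(\uf)$ by
$$(\theta Y+R_yY)\cdot y\in T_yS\qquad(Y\in\uf).$$
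Since $A$ preserves $S$,
\begin{equation}\label{Ra}
R_{a\cdot y}=\Ad(a)R_y\Ad(a)\qquad(a\in A).
\end{equation}
Let $\Sigma'$ be the interior of $\Sigma$ in $S$.

\begin{prop}\label{unique}
For $y\in\Sigma'$ one has $\det(1-R_y)>0$. The map $K\times_{K_L}\Sigma'\to Z$ is a diffeomorphism onto an open set whose complement has measure zero.
\end{prop}

\begin{proof}
Let $y\in\Sigma'$ and $k\in K$ with $k\cdot y\in\Sigma$. For small $|t|$ we have
$$f(k\exp(t\lambda)\cdot y)\le f(\exp(t\lambda)\cdot y),$$
with equality at $t=0$. Take logarithmic derivatives and use $\mu(y)=\mu(k\cdot y)=\lambda$. This gives $B(\lambda,\Ad(k)\lambda)=B(\lambda,\lambda)$. So $\Ad(k)\lambda=\lambda$ and $k\in K_L$. Thus the map is injective.

The elements $Y+\theta Y$, $Y\in\uf$, form a complement to $\kf_L$ in $\kf$, and
\begin{equation}\label{tangent}
(Y+\theta Y)\cdot y\equiv(Y-R_yY)\cdot y\mod T_yS.
\end{equation}
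So our map is a local diffeomorphism wherever $1-R_y$ is invertible. Put $(Y,Y')=-B([Y,\lambda],\theta Y')$. This is an inner product on $\uf$ for which $\Ad(A)$ is symmetric.

For $y\in S$ the function $k\mapsto\log f(k\cdot y)$ is critical at $k=1$. By (\ref{tangent}) and the $U$-equivariance of $\mu$, its Hessian on $Y+\theta Y$ and $Y'+\theta Y'$ equals
$$B([Y-R_yY,\lambda],\,Y'+\theta Y')=-((1-R_y)Y,Y').$$
Hence $R_y$ is symmetric, and $R_y\le1$ if $y\in\Sigma$. If $y\in\Sigma'$, then $\exp(-\epsilon\lambda)\cdot y\in\Sigma$ for some $\epsilon>0$. Now (\ref{Ra}) gives $R_y\le e^{2\epsilon\ad\lambda}<1$ on $\uf$.

Finally, $\Sigma\setminus\Sigma'$ is $K_L$-stable and semialgebraic of dimension less than $\dim S$. So $K\cdot(\Sigma\setminus\Sigma')$ is a null set. It contains the complement of the image, by Lemma \ref{max}.
\end{proof}

\subsection{The compression cone}
Assume now that $Z$ is real spherical and, as holds for $\tilde Z$, that $r\geq1$. By (\ref{ideal}) there is a non-negative eigenfunction $h$ which vanishes on the complement of the open $P_\C$-orbit in $G_\C\cdot z_0$. Replace $f_1$ by $hf_1^d$ with $d$ large. Then the non-vanishing set of $f$ in $G_\C\cdot z_0$ is exactly that orbit. In particular $Z_f=\Oc_1\cup\dots\cup\Oc_\ell$. By Lemma \ref{lst}, $Q$ is the $Z$-adapted parabolic subgroup of \cite{KKS}.

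Let $e_0=f,e_1,\dots,e_d$ be the basis (\ref{basis}) for $f$, chosen orthonormal. Since $f$ transforms under $Q$ by a character, the $\nu_p$ are sums of roots of $\uf$. So $\nu_p(\lambda)<0$ for $p\geq1$. According to \cite[Lemmas 5.3 and 5.7]{KKSS}, the compression cone formed with a base point $s\in S$ is
\begin{equation}\label{cone}
\af_Z^-=\{X\in\af_Z\mid\nu_p(X)\le0\text{ whenever }e_p(s)\neq0\}.
\end{equation}
It does not depend on $s$. Indeed, two points of $S$ are conjugate under $Q_\C$, hence under $L_\C$ by the equivariance of $\mu$, and $L_\C$ preserves $\af_Z$-weight spaces.

\begin{lemma}\label{sandwich}
Let $s\in S$ and $D=\{X\in\af_Z\mid\exp(X)\cdot s\in\Sigma\}$. For large $t$,
$$t\lambda+\af_Z^-\subset D\subset-t\lambda+\af_Z^-.$$
\end{lemma}

\begin{proof}
Let $y=\exp(X)\cdot s$. Since $G=PK$, each $e_p$ is a linear combination of functions $f\circ k$ with $k\in K$. So $y\in\Sigma$ implies $|e_p(y)|\le Cf(y)$, with $C$ independent of $y$. By (\ref{basis}), $\nu_p$ is then bounded above on $D$ whenever $e_p(s)\ne0$. This gives the second inclusion.

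For the first, write $f\circ k=\sum_p\gamma_p(k)e_p$, with smooth functions $\gamma_p$ on $K_L\backslash K$. The stabilizer of $f$ in $K$ fixes the functional $X'\mapsto\langle X'\cdot f,f\rangle=-B(\lambda,X')$ on $\sfr$, so it equals $K_L$. Hence $\gamma_0(k)=1-\frac12\|f\circ k-f\|^2$ has a unique maximum on $K_L\backslash K$, at the base point, and it is non-degenerate. Now
$$\frac{f(k\cdot y)}{f(y)}=\gamma_0(k)+\sum_{p\ge1}e^{\nu_p(X)}\frac{e_p(s)}{f(s)}\gamma_p(k).$$
For $t$ large and $X\in t\lambda+\af_Z^-$, the sum is uniformly small in the $C^2$-norm. So there is a fixed neighbourhood of the base point in which this function has only one critical point, and that point is its global maximum. The base point is critical because $y\in S$. Thus $y\in\Sigma$.
\end{proof}

\subsection{Proof of Theorem \ref{coord}}
Suppose first that $Z$ is as in the previous subsection. Choose $s_j\in S\cap\Oc_j$, and let $D_j$ be the set attached to $s_j$ in Lemma \ref{sandwich}. After moving $s_j$ by an element of $\exp(\R\lambda)$ we have $D_j\subset\af_Z^-$.

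By Lemma \ref{lst}, the open subset $S\cap\Oc_j$ of $S$ equals $K_LA_Z\cdot s_j$, and it is diffeomorphic to $K_L/K_j\times\af_Z$. In these coordinates $\Sigma\cap\Oc_j$ is $K_L/K_j\times D_j$. Hence (1) follows from Lemma \ref{max}, and (2) from Proposition \ref{unique}.

For general $Z$, apply this to $\tilde Z$. The function $f$ is homogeneous of even degree, so $\tilde\Sigma$ is $\R^\times$-stable. Thus $\tilde D_j$ is the preimage of a closed set $D_j$ under $\tilde\af/\tilde\af_0\to\af/\af_0\simeq\af_Z$. Likewise the compression cone of $\tilde Z$ is the preimage of $\af_Z^-$, see \cite[Section 5.1]{KKSS}. The theorem follows on dividing by $\R^\times$.\qed

\medskip
In the situation of Theorem \ref{coord} we have $\gf=\uf\oplus(\lf+\gf_{s_j})$. Define $R_j\in\operatorname{End}(\uf)$ by $\theta Y+R_jY\in\lf+\gf_{s_j}$. This is the operator $R_y$ for a lift $y$ of $s_j$ to $\tilde Z$.

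\begin{cor}\label{integral}
Suppose that the real spherical space $Z$ carries an invariant measure. There are constants $C_j>0$ such that, for all integrable $\varphi$,
$$\int_Z\varphi=\sum_jC_j\int_{D_j}\int_K\varphi(k\exp(X)\cdot s_j)\,J_j(X)\,dk\,dX,$$
where
$$J_j(X)=\det\nolimits_\uf\big(e^{-\ad X}-R_je^{\ad X}\big).$$
\end{cor}

\begin{proof}
Translate the differential of the coordinate map at $(K_j,X)$ back to $T_{s_j}Z$ by $\exp(-X)$. On $\kf_L/\kf_j\oplus\af_Z$ it is an isomorphism onto $\lf\cdot s_j$ which does not depend on $X$. Modulo $\lf+\gf_{s_j}$, it sends $Y+\theta Y$ to
$$e^{-\ad X}Y+\theta(e^{\ad X}Y)\equiv e^{-\ad X}Y-R_je^{\ad X}Y.$$
So the Jacobian is a constant multiple of $J_j$. It is positive on $\operatorname{int}D_j$ by (\ref{Ra}) and Proposition \ref{unique}. The boundary of $D_j$ is a null set, as $\Sigma$ is semialgebraic.
\end{proof}

For $G$ semisimple and $H=K$, with $s_1=z_0$, one has $R_1=1$. Then $J_1$ is the familiar product of the factors $e^{-\alpha(X)}-e^{\alpha(X)}$.

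\begin{rmk}
For $c=0$ the set $F$ in Theorem \ref{main} can be taken to be one point. Indeed, the product of $f$ with the characteristic function of $\Oc_j$ is continuous. Maximizing it on $K$-orbits, as in Lemma \ref{max}, gives $Z=KA_Z\cdot s_j$. So $k\cdot z_0\in A_Z\cdot s_j$ for some $k\in K$. Then $G=KA_ZkH$, and $PkH$ is open. This includes the decomposition of \cite{Ta} for algebraic $H$, without assuming that $H$ is reductive.
\end{rmk}

\begin{ex}\label{hopf}
Let $G=\SL(2,\R)^3$, with $H$ the diagonal subgroup and $K=\SO(2)^3$. This is one of the real spherical triple spaces of \cite{DKS}. The normal space to $K\cdot z_0$ is $\C^2$, on which the circle $K\cap H$ acts by scalars through a non-trivial character.

Suppose that a closed subset of $Z$ meets every $K$-orbit exactly once. It then maps homeomorphically onto $K\backslash Z$. By the slice theorem we get a continuous section of $\C^2\to\C^2/S^1$ near the origin, and hence a section of the Hopf fibration $S^3\to S^2$. This is impossible. So, for any choice of the $s_j$ and $D_j$, the uniqueness in Theorem \ref{coord}(2) cannot be extended to the closed sets $D_j$.
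\end{ex}

\end{document}
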